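\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\<{\langle}
\def\>{\rangle}
\def\K{\mathcal{K}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\S{\mathbb{S}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\vs{\varsigma}
\def\ord{\operatorname{ord}}
\title{Willmore Surfaces of Constant M\"obius Curvature in $\S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ma and Wang conjectured that there are only four kinds of Willmore surfaces in $\S^4$ with constant M\"obius curvature $\K$. They verified this for surfaces in $\S^3$ and for isotropic surfaces. We prove the conjecture for all S-Willmore surfaces in $\S^4$. For the other Willmore surfaces we show that $\K\in\{0,\frac25,\frac12,1,2\}$, and we determine those with $\K=0$: they form a homogeneous family and one non-homogeneous surface, none of which is on the conjectured list. All complete examples are classified. The proofs combine continuation along complex characteristics with a rescaling argument.
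\end{abstract}

\section{Introduction}

This paper concerns umbilic-free Willmore surfaces in $\S^4$ whose M\"obius metric has constant curvature $\K$. The model for this question is Bryant's local classification of minimal surfaces of constant curvature in spheres \cite{Br}. Its M\"obius analogue was proposed by Ma and Wang.

\medskip\noindent{\bf Conjecture (\cite{MW}).} {\it Up to a M\"obius transformation, such a surface is locally a minimal surface in $\R^3$ $(\K=1)$, the Clifford torus $(\K=0)$, a complex curve in $\C^2$ $(\K=2)$, or the Veronese sphere $(\K=\frac12)$.}

\medskip
Ma and Wang proved this for surfaces in $\S^3$ (see also \cite{Go}) and for isotropic surfaces. It was known for minimal surfaces in $\R^4$ \cite{HO}, and for minimal surfaces in $\S^4$ under further hypotheses \cite{Sa1,Sa2}. All these surfaces are S-Willmore in the sense of Ejiri \cite{Ej}: their Hopf differential satisfies $\kappa\wedge D_{\bar z}\kappa=0$. Our first result covers this whole class, which contains all minimal surfaces in $\S^4$ and $\mathbb H^4$.

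\medskip\noindent{\bf Theorem A.} {\it The conjecture holds for S-Willmore surfaces in $\S^4$.}

\medskip
Outside this class the conjecture is false. Let $e_1,e_2$ be a parallel orthonormal frame of a flat normal bundle, and consider the following Hopf differentials and Schwarzians:
\begin{align}
\kappa&=e^{i\vartheta}(\cos\phi\,e_1+\sin\phi\,e_2),&\phi&=c(z+\bar z),& s&=2c^2,\label{H}\\
\kappa&=(\bar z/z)^{1/4}(\cos\phi\,e_1+\sin\phi\,e_2),&\phi&=\sqrt2\,|z|,& s&=\frac{\bar z}{z}+\frac3{8z^2}.\label{R}
\end{align}
Here $c>0$, $\vartheta\in\R$, and \eqref{R} is defined on the universal cover of $\C\setminus\{0\}$. Both give Willmore surfaces with $\K=0$. The surfaces \eqref{H} are homogeneous and are not new: they include the cylinders of Dorfmeister and Wang \cite[Example 4.15]{DW1}; see also \cite{DW2,WX}. The surface \eqref{R} is not homogeneous and appears to be new.

\medskip\noindent{\bf Theorem B.} {\it Let $y:\Sigma\to\S^4$ be an umbilic-free Willmore surface with constant $\K$ which is not S-Willmore. Then $\K\in\{0,\frac25,\frac12,1,2\}$. If $\K=0$, then $y$ is locally M\"obius equivalent to one of the surfaces \eqref{H}, \eqref{R}.}

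\medskip\noindent{\bf Corollary C.} {\it An umbilic-free Willmore surface in $\S^4$ whose M\"obius metric is complete and of constant curvature is, up to coverings and M\"obius transformations, the Veronese sphere, the Clifford torus, or one of the surfaces \eqref{H}.}

\medskip
Thus constant negative M\"obius curvature is impossible even locally; for homogeneous surfaces compare \cite{DW2}. One local question remains open. We do not know whether a surface that is not S-Willmore can have $\K=\frac25,\frac12,1$ or $2$.

The method of \cite{MW} rests on an isoparametric function, which is not available here. Instead we complexify the surface and continue it along a line $z=\text{const}$ until it blows up. A loop group factorization \cite{DPW,PS} shows that the continuation is meromorphic, and a Painlev\'e-type analysis \cite{WTC} controls its poles. We then study the blow-up by Zalcman's rescaling \cite{Za} and a variant of the lemma on the logarithmic derivative \cite{Ha}.

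\section{Surface theory in $\S^4$}

We use the formalism of \cite{BPP}, in the notation of \cite{MW}. The canonical lift $Y$ satisfies $Y_{zz}+\frac s2Y=\kappa$, and $D$ is the normal connection. Up to M\"obius transformations, Willmore surfaces correspond locally to solutions of
\begin{equation}\label{int}
\begin{gathered}
\tfrac12s_{\bar z}=3\<D_z\bar\kappa,\kappa\>+\<\bar\kappa,D_z\kappa\>,\qquad D_{\bar z}D_{\bar z}\kappa+\tfrac12\bar s\kappa=0,\\
[D_{\bar z},D_z]=2\<\cdot,\kappa\>\bar\kappa-2\<\cdot,\bar\kappa\>\kappa .
\end{gathered}
\end{equation}
They are real analytic, so we may pass to any open subset. With $h=\<\kappa,\bar\kappa\>$, the M\"obius metric is $4h|dz|^2$ and $(\log h)_{z\bar z}=-2\K h$.

The data \eqref{H} clearly solve \eqref{int}. For \eqref{R}, the functions $(\bar z/z)^{1/4}e^{\pm i\phi}$ solve $F_{\bar z\bar z}+\frac12\bar sF=0$, and both sides of the first equation equal $1/(2z)$. In both cases $h=1$. The surface \eqref{R} is not homogeneous because $|s|$ is not constant.

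Write $w=\bar z$ and denote conjugates by a star. Choose an isotropic normal field $\mathbf e$ with $\<\mathbf e,\mathbf e^*\>=1$, and write $\kappa=a\mathbf e+b\mathbf e^*$. The surface is isotropic when $ab\equiv0$; assume $ab\ne0$. Put
\begin{gather*}
A=aa^*,\quad B=bb^*,\quad h=A+B,\quad G=A-B,\quad t=G/h,\quad\sigma=\log(A/B),\\
\alpha=D_za^*/a^*,\quad\beta=D_zb^*/b^*,\quad u=\alpha-\beta,\quad p=\alpha_w+h,\quad q=\beta_w+h.
\end{gather*}
Then \eqref{int} becomes
\begin{gather*}
\alpha_z+\alpha^2=\beta_z+\beta^2=-s/2,\qquad s_w=4(\alpha A+\beta B)+2h_z,\\
(\log A)_{zw}=p+p^*-4A,\qquad(\log B)_{zw}=q+q^*-4B,
\end{gather*}
and consequently
\[
u_z=-(\alpha+\beta)u,\quad u_w=p-q,\quad p_z=-2\alpha p+2uB,\quad q_z=-2\beta q-2uA.
\]
So $\Theta=u^*ab$ is holomorphic. It is the known cubic differential $\pm\kappa\wedge D_{\bar z}\kappa$ (compare \cite{Mo}), and it vanishes exactly for S-Willmore surfaces.

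If $\Theta\equiv0$, then $p=q=:P$. When $P\ne0$, the functions $(X_0,X_1,X_2,X_3)=(2A,P,2B,P^*)$ solve the periodic Toda system
\begin{equation}\tag{T}
(X_i)_z=U_iX_i,\qquad(U_i)_w=X_{i-1}+X_{i+1}-2X_i\qquad(i\in\mathbb Z/4).
\end{equation}

If $\Theta\ne0$, put $\ell=\Theta'/\Theta$, $m=p^*/u^*$, $n=q^*/u^*$ and $\mu=D_za/a+m-\ell/2$. The equations above give
\begin{equation}\tag{N}
\begin{gathered}
A_z=(\alpha+\mu+\tfrac\ell2-m)A,\qquad B_z=(\beta-\mu+\tfrac\ell2+n)B,\\
\alpha_z+\alpha^2=\beta_z+\beta^2=-s/2,\qquad u^*_z=(m-n)u^*,\\
s_w=4(\alpha A+\beta B)+2h_z,\qquad\mu_w=-3G,\\
m_w=2B-u^*m,\qquad n_w=u^*n-2A.
\end{gathered}
\end{equation}

From now on $z$ and $w$ may be independent complex variables. Every solution of (N) with $ABu^*\ne0$ solves the complexification of \eqref{int}. To see this, take $a=b=(\Theta/u^*)^{1/2}$, $a^*=A/a$, $b^*=B/b$, and define $D$ by $D_za=(\mu+\frac\ell2-m)a$ and $D_wa=\frac12(u^*-u^*_w/u^*)a$. Hence every identity has a starred version, with $z$ and $w$ exchanged.

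With $v=m+n$ we get
\begin{gather}
u_w+v^*_z=u^*_z+v_w=-2G,\label{a}\\
u_w+u^*_z=4G+\sigma_{zw},\qquad 2\mu=v-u+\sigma_z,\label{b}\\
uv^*=2h-(\log u)_{zw},\quad u^*v=2h-(\log u^*)_{zw},\quad uu^*AB=\Theta\Theta^*.\label{c}
\end{gather}
Put $\nu=mn$ and $\chi=nm_z-\nu v$. Then
\begin{equation}\label{chi}
\nu_w=2(Bn-Am),\qquad \chi_w=-2Am\,\frac\chi\nu+2Bn(\beta-\mu+\tfrac\ell2-m)+2\nu G.
\end{equation}
Thus $-Am$ and $Bn$ are the roots of
\begin{equation}\label{quad}
Z^2-\tfrac12\nu_wZ-AB\nu=0.
\end{equation}
Since $h_z=\alpha A+\beta B+\mu G+\frac\ell2h-Am+Bn$, we have the conservation law
\begin{equation}\label{cons}
T_w=6h_z-2\ell h,\qquad\text{where }T=s-\tfrac23\mu^2+2\nu.
\end{equation}
Finally, with $d=u_z/u$ we have $s=d_z-\frac12(u^2+d^2)$, so
\begin{equation}\label{Tform}
T=\tfrac13(v-u)(v+2u-\sigma_z)+d_z-\tfrac12d^2-\tfrac12(u^*_z/u^*)^2-\tfrac16\sigma_z^2 .
\end{equation}

\section{Poles of solutions with $\K\equiv c$}

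Let $\K$ be constant. We choose coordinates and notation as follows:
\[
\K=0:\ \ h=1,\ k=0,\ \zeta=w;\qquad\K\ne0:\ \ h=\tfrac k2\zeta^2,\ k=\frac2\K,\ \zeta=\frac1{z-w}.
\]
By \eqref{cons},
\begin{equation}\label{Tint}
T=T_0(z)-2\ell w\quad(\K=0),\qquad T=T_0(z)-k(3\zeta^2+\ell\zeta)\quad(\K\ne0).
\end{equation}
A \emph{solution} is a holomorphic germ at a point $(0,w_0)$, with $A+B$ equal to this $h$, of one of two types.
\begin{itemize}
\item Type T solves (T), and $X_i$, $(P/h)_z$, $(P^*/h)_z$ are nonzero at the base point. Its \emph{state} is $(\zeta,U_0,\dots,U_3)$ and its \emph{control} is $(X_0,\dots,X_3)$.
\item Type N solves (N), with $ABuu^*mn\ne0$ at the base point. Its state is $(\zeta,\mu,s,\nu,\chi)$ and its control is $(A,B,\alpha,\beta,m)$.
\end{itemize}

A \emph{$\varrho$-field} is a field with two commuting derivations and a non-archimedean absolute value, trivial on $\mathbb Q$, such that $\|F_z\|,\|F_w\|\le\varrho\|F\|$ for all $F$. We write $F\approx F'$ if $\|F-F'\|<\|F'\|$.

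\begin{lemma}\label{grow}
In a $\varrho$-field the following hold.

{\rm(a)} If {\rm(T)} holds, then $\|X_i\|\le\max(\varrho^2,\|h\|)$ for all $i$.

{\rm(b)} Let $\mu,s,\nu,A,B,\alpha A,\beta B,Am,Bn$ be elements satisfying the polynomial consequences of {\rm(N)}; here $A$ or $B$ may vanish. Suppose that
\[
L:=\max(\|\mu\|,\|s\|^{1/2})>\varrho,\qquad\|\ell\|\le\varrho,\qquad\|h\|<\varrho L,\qquad\|T\|<L^2.
\]
Then $\|\mu_w\|<\varrho L$ and $\|s_w\|<\varrho L^2$.
\end{lemma}
\begin{proof}
(a) If $X_i\ne0$, then $\|U_i\|\le\varrho$, so $\|X_{i-1}+X_{i+1}-2X_i\|\le\varrho^2$. Suppose $\max\|X_i\|>\varrho^2$. Divide by a largest $X_i$ and pass to the residue field. Proper principal minors of the affine Cartan matrix are nonzero, so the four residues are nonzero and equal. Hence $\|h\|=\max\|X_i\|$.

(b) From $\mu_w=-3G$ we get $\|A\|,\|B\|\le\varrho L$. The Riccati equations, multiplied by $A^2$ and $B^2$, give $\|\alpha A\|\le L\|A\|$ and $\|\beta B\|\le L\|B\|$. This proves the claim if $\|A\|,\|B\|<\varrho L$.

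Otherwise $A\approx-B\approx G/2$ has norm $\varrho L$, and $\alpha,\beta,m,n$ are defined. To leading order,
\[
m=\mu+\alpha,\quad n=\mu-\beta,\quad s=-2\alpha^2=-2\beta^2,\quad \alpha^2+\tfrac13\mu^2=(\mu+\alpha)(\mu-\beta),
\]
the last relation coming from $T$. Thus $\|\alpha\|=L$ and $\mu=j\alpha$ to leading order, where either $\beta=-\alpha$ and $j\in\{0,-3\}$, or $\beta=\alpha$ and $j^2=3$. Differentiating $s=-2\alpha^2$ gives $-4\alpha\alpha_w=2(\alpha-\beta)G$ to leading order. So $\alpha_w=-G$ in the first case and $\alpha_w=0$ in the second. Both contradict $j\alpha_w=\mu_w=-3G$.
\end{proof}

For type T put
\[
V_1=U_1-k\zeta,\qquad V_3=U_3-k\zeta,\qquad V=(\log\tfrac Ah)_z(\log\tfrac Bh)_z,\qquad\psi=\sinh\tfrac\sigma2 .
\]
Define
\begin{equation}\label{cdef}
c=\sigma_z\quad(\K=1),\qquad c=V(\log\tfrac{\psi_z}h)_z=\tfrac12V_z-V(\log\tfrac{AB}h)_z\quad(\K=2).
\end{equation}
These are polynomials in the state and its first $z$-derivative. In all other cases, including type N, put $c=1$.

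\begin{lemma}\label{poles}
Suppose a solution continues meromorphically across a curve $\Gamma$ on which neither $z$ nor $w$ is constant.

{\rm(a)} If $h$ has no pole along $\Gamma$, neither has the state.

{\rm(b)} If $h$ has a pole along $\Gamma$ and the type is N, then $k\in\{1,2,4,5\}$.

{\rm(c)} If $h$ has a pole along $\Gamma$ and the type is T, then $k\in\{1,2\}$. Moreover $V_1,V_3,V$ have no pole along $\Gamma$, and $c$ vanishes on $\Gamma$.
\end{lemma}
\begin{proof}
Work at a generic point of $\Gamma$. In case (a), change the coordinate $w$ so that $\Gamma=\{z=w\}$, and read $k=0$ below. With $\xi=z-w$ we then have $2h=k\xi^{-2}+O(1)$, and $(\log F)_{zw}=(\ord F)\xi^{-2}+O(1)$ for $F\ne0$. Lemma~\ref{grow} applies with $\|F\|=2^{-\ord F}$ and $\varrho=2$. Note that $\partial_w$ raises the order of a pole by exactly one.

\emph{Type N.} Lemma~\ref{grow}(b) gives $\mu=O(\xi^{-1})$ and $s=O(\xi^{-2})$. Hence $\alpha,\beta,m,n$ have at most simple poles, and $A,B,u_w,u^*_z$ have at most double poles. In particular $j=\ord u\ge-1$. If $j\ne k$, then $\ord v^*=-2-j$ by \eqref{c}, and \eqref{a} forces $j=-1$. So $j$, and likewise $j^*=\ord u^*$, lies in $\{-1,k\}$. Also $\ord A+\ord B=-j-j^*$.

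If both $A$ and $B$ have double poles, then $j+j^*=4$, so $k=2$ or $k=5$.

Suppose that only one does, say $A$. Then $k\ne0$ and $2G\approx k\xi^{-2}$. Let $r,r^*$ be the coefficients of $\xi^{-2}$ in $u_w,u^*_z$. If $j=-1$, then \eqref{a} reads $r+k=(k+1)/r$, so $r=1$ or $r=-k-1$. Otherwise $r=0$. Thus $r-j$, and likewise $r^*-j^*$, lies in $\{2,-k\}$. By \eqref{b},
\[
(r-j)+(r^*-j^*)=2k-4,
\]
so $k\in\{4,2,1\}$.

If neither has a double pole, then $k=0$. Since $\mu_w$ has at most a simple pole, $\mu$ is regular, and so are $A$ and $B$. The same reasoning shows that $s$ is regular. Then $\nu$ is regular by \eqref{Tint}, and $Am,Bn$ are regular by \eqref{quad}. By \eqref{chi}, $\chi_w$ has at most a simple pole, so $\chi$ is regular.

\emph{Type T.} By Lemma~\ref{grow}(a), $X_i=n_i\xi^{-2}+O(\xi^{-1})$, and
\[
\ord X_i=n_{i-1}+n_{i+1}-2n_i,\qquad n_0+n_2=k.
\]
The orders sum to zero, so not all $n_i$ are nonzero. On a maximal string of consecutive nonzero $n_i$ the values must be $(1)$, $(2,2)$ or $(3,4,3)$. If $k=0$ and some $n_i\ne0$, then $X_0$ and $X_2$ vanish on $\Gamma$, although $h$ does not. This proves (a).

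Let $k\ne0$, and suppose that $n_1\ne0$; the case $n_3\ne0$ is symmetric. Write $P=n_1\xi^{-2}e^\varphi$ with $\varphi=O(\xi)$. Then $\varphi\not\equiv0$ and $\varphi_{zw}=-2n_1\xi^{-2}(e^\varphi-1)$. So the order $j$ of $\varphi$ satisfies $j(j-1)=2n_1$. As $n_1\in\{2,3,4\}$, we get $n_1=j=3$.

Then $n_3=3$ and, say, $n_0=4$, so $B=O(\xi^6)$. Write also $P^*=3\xi^{-2}e^{\varphi^*}$. From $P+P^*=(\log A)_{zw}+4A$ we get $e^\varphi+e^{\varphi^*}=2+O(\xi^8)$. This implies both $(\varphi+\varphi^*)_{zw}=O(\xi^6)$ and $\varphi+\varphi^*=-\varphi^2+O(\xi^8)$. These are incompatible, since $\varphi^2$ has order $6$.

So $n_1=n_3=0$, $k\in\{1,2\}$ and $\ord P=\ord P^*=k$. Thus $V_1$ and $V_3$ are regular. If $k=2$, then $\sigma=O(\xi)$, and $\sigma_{zw}=-4h\tanh\frac\sigma2$ forces $\sigma=O(\xi^2)$. Hence $V$ is regular and $\sigma_z$ vanishes on $\Gamma$. If $k=1$, one of $A/h,B/h$ has order $2$, so $V$ is regular and $\psi$ has a simple pole. Expanding $\psi$ in $\xi$ for fixed $w$ shows that $(\log(\xi^2\psi_z))_z=O(\xi)$. So $c$ vanishes on $\Gamma$.
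\end{proof}

\section{Continuation along a characteristic}

Let $\x_j(w)$ be the $j$-th $z$-derivative of the state at $(0,w)$, and let $\y(w)$ be the control at $(0,w)$. The $w$-derivative of the state and the $z$-derivative of the control are rational in the state and the control. For type N this uses $n=\nu/m$ and $m_z=m^2+m\chi/\nu+\nu$. Therefore
\begin{equation}\label{tri}
d\x_j/dw=F_j(\x_0,\dots,\x_j,\y),\qquad j\ge0.
\end{equation}
Here $F_j$ is rational, its denominators are products of powers of $m$ and $\nu$, and it is affine in $\x_j$ for $j\ge1$. Let $\Bbbk$ be the field generated over $\C$ by all the $\x_j$. It contains $w$.

\begin{lemma}\label{alg}
After a small move of $w_0$, there is a solution with the same state on $w=w_0$ whose control $\y$ is algebraic over its field $\Bbbk$. For type N, either it is the given solution, or $\partial_z^jt(0,w)$ is a nonzero affine function of $w$ for some $j$.
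\end{lemma}
\begin{proof}
Let $y^1,\dots,y^r$ be a transcendence basis of $\Bbbk(\y)$ over $\Bbbk$. Then $\y$ is an algebraic function of the $y^i$ and of finitely many $\x_j$. Since the $y^i$ are independent over $\Bbbk$, the vector field \eqref{tri} is tangent to the Zariski closure of the curve $(\x_0,\dots,\x_j)$ for all values of the $y^i$ and all large $j$. For generic $w_0$, the algebraic function is holomorphic at the initial point, and that point is smooth on all these closures.

Replace each $y^i$ by its Taylor polynomial of degree one at $w_0$, and solve \eqref{tri} with the old initial values. The new $\x_j,\y$ satisfy all algebraic relations of the old ones. These include the relations expressing $\partial_z^j(A+B)=\partial_z^jh$.

Now solve the analytic Goursat problem for (T) or (N), with the old data on $w=w_0$ and the new control on $z=0$. For (N) prescribe $u^*=(2B-m_w)/m$ on $z=0$; its value at $w_0$ is unchanged. By uniqueness for \eqref{tri}, the jets of the result are the new $\x_j$. So $A+B=h$, and we have a solution.

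For type N, insert $\alpha=A_z/A-\mu-\frac\ell2+m$ in the Riccati equation. This gives a quadratic equation for $m$ over $\Bbbk(t,t_z,t_{zz})$ with leading coefficient $2$. So if $r>0$, one of $t,t_z,t_{zz}$ is transcendental on $z=0$, and we take it as $y^1$.
\end{proof}

Fix a solution given by Lemma~\ref{alg}, with $c(0,\cdot)\not\equiv0$. Choose $J\ge1$ so that $\y$ is algebraic over $\C(\x_0,\dots,\x_J)$. Let $x$ be the vector of functions of $w$ formed by $c$ and the $c^{J+1}\x_j$, $j\le J$, where $c$ is evaluated at $z=0$. When $\K=0$ we allow one further component $f(w)$, algebraic over the others, provided that $df/dw$ is bounded where $f$ is large.

Clearing denominators gives a finitely generated algebra $\mathcal R$, integral over $\C[x]$, and $0\ne\Delta_0\in\mathcal R$ such that $\Delta_0\,d/dw$ preserves $\mathcal R$. We can arrange that any finitely many nonzero functions algebraic over $\C(x)$ are units of $\mathcal R[1/\Delta_0]$. We do this for
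\begin{itemize}
\item $w$, $c$, and the nonzero components of the control, together with $\nu,u,u^*$ for type N;
\item the nonzero coefficients, on $z=0$, of the connection in Lemma~\ref{cont};
\item $x_1$ and $x_1-1$, where $x_1$ is a nonconstant component of $x$;
\item one prescribed nonzero element $g_0\in\C[x]$.
\end{itemize}
Move $w_0$ so that $\Delta_0(w_0)\ne0$. For a large integer $N$, define a new parameter $\tau$ by
\[
dw/d\tau=\Delta:=g_0^N\Delta_0^2,\qquad w(0)=w_0.
\]
The generators of $\mathcal R$ solve a polynomial ODE in $\tau$. Let $\D_R=\{|\tau|<R\}$ be the largest disc on which they are holomorphic. Since $d\Delta_0/d\tau\in\Delta_0\mathcal R$, the units above have no zeros or poles in $\D_R$. So $x_1$ omits $0$ and $1$, and $R<\infty$ by Picard's theorem. The local existence theorem for polynomial ODEs now gives a constant $C$ such that, for $\rho$ near $R$,
\begin{equation}\label{blow}
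\max_{|\tau|\le\rho}|x|\ge C^{-1}(R-\rho)^{-1/C}.
\end{equation}

Let $\Omega$ be a small disc about $z=0$, such that the solution is holomorphic and nondegenerate near $\overline\Omega\times\{w_0\}$.

\begin{lemma}\label{cont}
The solution continues meromorphically to a neighbourhood of $\overline\Omega\times\D_R$. The state is holomorphic there, except where $h$ has a pole.
\end{lemma}
\begin{proof}
For type N, replace $\kappa,\kappa^*$ by $\lambda^{-1}\kappa,\lambda\kappa^*$ in the structure equations of the frame $(Y,Y_z,Y_w,N,\mathbf e,\mathbf e^*)$ of \cite{BPP}. This gives a flat connection whose $dz$-part is affine in $\lambda^{-1}$ and whose $dw$-part is affine in $\lambda$. For type T use the standard Lax pair of the periodic Toda system, which has the same form.

Let $F(z,\tau)$ be the corresponding frame, equal to the identity at the origin. Then $F(z,0)$ extends to $\overline\Omega$ and $F(0,\tau)$ extends to $\D_R$. Near the origin $F=F(z,0)F_+=F(0,\tau)F_-$, with $F_+$ holomorphic at $\lambda=0$ and $F_-$ at $\lambda=\infty$. Thus the loop $\gamma=F(0,\tau)^{-1}F(z,0)=F_-F_+^{-1}$ has a Birkhoff factorization there.

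If a connected holomorphic family of loops has a factorization $\gamma_-\gamma_+$ with $\gamma_-(\infty)=1$ at one parameter value, then its factors are meromorphic in the parameters. This is the analytic Fredholm theorem for the associated Toeplitz operators; see \cite[Ch.~8]{PS} and \cite{DPW}. So $F(0,\tau)\gamma_-$ is meromorphic. Near the origin it differs from $F$ by a gauge independent of $\lambda$, which lies in $SO(4,\C)\times SO(2,\C)$ for type N and is diagonal for type T.

Our unknowns are rational gauge invariants of the jets of the connection. For type N this holds because the line $\C Y$ is the intersection of the images of the normal bundle under the $\lambda^{-1}$- and $\lambda$-parts. Hence the unknowns continue meromorphically.

By \eqref{tri}, all $\x_j$ are holomorphic on $\D_R$. A meromorphic germ that is a formal power series is holomorphic, so the state is holomorphic near $\{0\}\times\D_R$. It is also holomorphic near $\overline\Omega\times\{0\}$. Thus it has no polar curve on which $z$ or $\tau$ is constant, and Lemma~\ref{poles}(a) finishes the proof.
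\end{proof}

\emph{For the rest of this section we exclude type N with $k\in\{1,2,4,5\}$.} Put
\[
\Lambda=(\mu^6,s^3,x)\quad\text{for type N},\qquad\Lambda=(V_1^6,V_3^6,V^3,x)\quad\text{for type T},
\]
and add the component $w^6$ if $\K=0$. By Lemmas~\ref{poles} and~\ref{cont}, $\Lambda$ is holomorphic on $\overline\Omega\times\D_R$. So are the products of $c^{J+1}$ with the $z$-derivatives of the state of order at most $J$.

\begin{lemma}\label{zal}
There is a sequence of numbers $M\to\infty$, points $z_1\in\Omega$ and parameters $\tau=\tau_0+r\vs$, with $0<r\le R$, having the following properties.

{\rm(i)} If $|\vs|\le\log M$, and if $|z-z_1|\le(\log M)^{-3}$ or $z\in\frac12\Omega$, then $|\Lambda|\le CM$.

{\rm(ii)} $|\Lambda_\vs(z_1,0)|\ge M/(C\log M)$.
\end{lemma}
\begin{proof}
Use the maximum norm on vectors. Let $\omega(z)=\exp(-1/\operatorname{dist}(z,\partial\Omega))$. For a large number $H_0$ put
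\[
H(\tau)=H_0+\max_z\omega|\Lambda|,\qquad \mathcal N(\tau)=H^{-1}\max_z\omega|\Lambda_\tau|.
\]
Then $|\nabla\log H|\le\mathcal N$. By \eqref{blow} there is $\epsilon\in(0,1)$, independent of $H_0$, such that the maximum of $(\rho-|\tau|)\mathcal N$ on $|\tau|\le\rho$ exceeds $\epsilon$ for some $\rho<R$. Let it be attained at $\tau_0$, and put $r_0=\epsilon/(2\mathcal N(\tau_0))$. On $|\tau-\tau_0|\le r_0$ we have $\mathcal N\le2\mathcal N(\tau_0)$, hence $H\le eH(\tau_0)$.

Let $z_1$ realize $\mathcal N(\tau_0)$. Put $M=H(\tau_0)/\omega(z_1)\ge H_0$ and $r=r_0/\log M$. Then $\operatorname{dist}(z_1,\partial\Omega)\ge1/\log M$, and (i), (ii) follow. Finally let $H_0\to\infty$.
\end{proof}

Consider a sequence of bidiscs in the $(z,\vs)$-space with radii between $(\log M)^{-3}$ and $1$. Call a sequence of holomorphic functions on them \emph{tame} if it is bounded by a power of $M$ on each proportionally smaller bidisc. The following are tame:
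\begin{itemize}
\item derivatives of tame functions;
\item meromorphic roots of monic polynomials with tame coefficients;
\item holomorphic quotients of tame functions whose denominator is at least $M^{-C}$ in modulus at the centre (by subharmonicity).
\end{itemize}
The next lemma is proved in Section~\ref{last}.

\begin{lemma}\label{val}
Let $\mathcal A$ be a countable differential ring of tame functions, and let $\Psi$ be tame with $|\Psi(\mathrm{centre})|\ge M^{-C}$. There are points $o$ in the bidiscs of half the radii, with $|\Psi(o)|\ge|\Psi(\mathrm{centre})|/e$, such that the limit
\[
\|F\|=\lim|F(o)|^{1/\log M}
\]
along an ultrafilter makes the fraction field of $\mathcal A/\{\|F\|=0\}$ a $1$-field. Fixed nonzero holomorphic functions of $z\in\overline\Omega$ that lie in $\mathcal A$ have norm $1$.
\end{lemma}

We always take $\mathcal A$ to contain the tame functions under discussion. We also include a countable algebraically closed field $\C_0\subset\C$, closed under conjugation, which contains $\K$ and the Taylor coefficients of $\Theta$. In these fields the second coordinate is $\vs$. Accordingly $A,B,h,X_i,u^*$ acquire the factor $w_\vs=r\Delta$.

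\begin{proposition}\label{main}
We have $\K=0$. Moreover, let $g$ be one of $1$, $f$, $\sigma_z$ (type T), $\mu_z$ or $\partial_z^jt$ (type N), and suppose that $g_0=g(0,\cdot)$ is a nonzero element of $\C[x]$. Then Lemma~\ref{val} gives a $1$-field in which all $X_i$ (type T), or $A,B,u,u^*,m$ (type N), are defined and nonzero, and
\[
\|h\|>1,\qquad\|w\|=\|h\|,\qquad\|g\|>\|h\|^{-1/2}.
\]
\end{proposition}
\begin{proof}
Use Lemma~\ref{zal}, with the bidiscs $\{|z-z_1|<(\log M)^{-3},\,|\vs|<1\}$ and $\frac12\Omega\times\{|\vs|<1\}$. Put $L=e^{1/6}$.

For type N, the functions $\mu,s,\zeta,h,G,T,\nu$ are tame on both bidiscs. So are $Am$ and $Bn$, by \eqref{quad}, and then $\alpha A$ and $\beta B$, by (N).

For type T, let $\hat\xi=(z-w)/(1+|w(\tau_0)|)$ if $\K\ne0$, and $\hat\xi=1$ otherwise. This function is tame, because $w_\vs$ is, and it is nonzero in any of our fields. As $\sum U_i$ depends only on $z$, the functions $U_0,U_2$ are the roots of a monic quadratic whose coefficients are polynomial in $V,V_1,V_3,\zeta$. Hence $\hat\xi U_i$ and $\hat\xi^2X_i$ are tame.

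If $\K\ne0$, then $\zeta_z=-\zeta^2$ and $h=\zeta_\vs/\K$, so $\|\zeta\|,\|h\|\le1$. If $\K=0$, then $h=w_\vs$ and $\|h\|\le\|w\|\le L$. Let $\Lambda_*$ be a component of $\Lambda$ realizing (ii).

\emph{Case 1: $\Lambda_*$ is one of $\mu^6,s^3,V_1^6,V_3^6,V^3$.} Apply Lemma~\ref{val} on the first bidisc, with $\Psi=\partial_\vs\Lambda_*$. Then $\|\partial_\vs\Lambda_*\|=\|\Lambda_*\|=L^6$, and no component of $\Lambda$ has larger norm. If $\|h\|<L$, this contradicts Lemma~\ref{grow}; for type N note that $\|T\|\le L$ by \eqref{Tint}. So $\|h\|\ge L$ and $\K=0$.

The function $w_\vs$ has no zeros and is at most a power of $M$ on $|\vs|\le\log M$. Harnack's inequality therefore gives, after passing to a subsequence,
\begin{equation}\label{big}
|w_\vs|\ge M^{1/6-o(1)}\quad\text{on }|\vs|\le1.
\end{equation}

\emph{Case 2: $\K=0$ and $\Lambda_*$ is $w^6$, $w$ or $f$.} Then \eqref{big} follows from (ii) in the same way.

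\emph{Case 3: $\Lambda_*$ is another component of $x$.} Since $|x_\vs|\le r|\Delta|^{1/2}M^C$, we get $|r\Delta|\ge M^{-C}$ at $\vs=0$.

In all three cases, $w_\vs$ and any fixed unit of $\mathcal R[1/\Delta_0]$ lie between two powers of $M$ at $\vs=0$. On the second bidisc let
\[
\Pi=\prod\hat\xi^2X_i\quad\text{(type T)},\qquad\Pi=A\cdot B\cdot Am\cdot ABu\cdot A^2mu^*\quad\text{(type N)}.
\]
Then $\Pi$ is tame and $|\Pi(0,0)|\ge M^{-C}$. Given a tame $\Psi_0$ with $|\Psi_0(0,0)|\ge M^{\delta-o(1)}$, apply Lemma~\ref{val} to $\Psi_0^{N'}\Pi$ with $N'$ large. We obtain a field in which $\Pi\ne0$ and $\log\|\Psi_0\|\ge\delta-C/N'$.

In Case 3, $\Lambda_*$ is the value at $z=0$ of a holomorphic function $\Phi$, which is either $c$ or $c^{J+1}$ times a $z$-derivative of the state. It is tame, by the third rule above. Take $\Psi_0=\Phi_\vs$ and $\delta=1$.

For type T the $U_i$ are logarithmic derivatives, so $\|\Phi\|\le1$. For type N the bounds $\|\mu\|\le L$ and $\|s\|\le L^2$ imply that $\alpha,\beta,m,n$ have norm at most $L$, so $\|\Phi\|\le L^3=e^{1/2}$. Either bound contradicts $\log\|\Phi_\vs\|\ge1-C/N'$. So Case 3 does not occur.

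Hence $\K=0$ and \eqref{big} holds. It follows that $|\Delta|\ge1$ at $\vs=0$, so $|g(0,0)|^N\ge|\Delta_0|^{-2}\ge M^{-C_1}$, with $C_1$ independent of $N$. Choose $N>24C_1$ and take $\Psi_0=g$. Then $\|h\|=\|w\|=L$ and $\|g\|>e^{-1/12}=L^{-1/2}$.
\end{proof}

\section{S-Willmore surfaces with $\K\equiv c$ in $\S^4$}

\begin{proof}[Proof of Theorem A]
Isotropic surfaces are covered by \cite[Theorem B]{MW}, so assume $AB\ne0$. We first dispose of three special cases.

If $P\equiv0$, the dual surface is a point and the surface is minimal in $\R^4$ (see \cite{MW}). By \cite{HO} it lies in an $\R^3$ or is a complex curve.

Let $P\ne0$, and suppose that $(P/h)_z\equiv0$ or $(P^*/h)_z\equiv0$. Then (T) gives $P=(1+\K)h$ and $-2\alpha=(\log h)_z$. The dual surface satisfies $\widehat Y_z=-\alpha\widehat Y-2P^*(Y_z-\alpha Y)$; see \cite[\S2]{MW}. Hence
\[
h^{-1/2}\widehat Y+2(1+\K)h^{1/2}Y
\]
is a constant non-null vector, which lies in $\operatorname{span}(Y,Y_z,Y_{\bar z},N)$ at every point. So the surface is minimal in $\S^4$ or $\mathbb H^4$, with induced metric a constant multiple of $h|dz|^2$. By Kenmotsu \cite{Ke}, a minimal surface of constant curvature in a $4$-dimensional space form is totally geodesic, or part of the Clifford torus or of the Veronese sphere.

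If $\sigma$ is constant, then $\sigma_{zw}=-4G$ gives $A=B$. In a parallel normal frame $a/b$ is holomorphic and unimodular, hence constant. So the surface lies in an $\S^3$, and \cite[Theorem A]{MW} applies.

It remains to exclude all other surfaces. For these the function $c$ of \eqref{cdef} does not vanish identically. This is clear unless $\K=2$. In that case $c\equiv0$ would mean $(\psi_z/h)_z=0$. Differentiation in $z$ then shows that
\[
\psi_{zw}/h=-4\psi+c_0,\qquad\psi_z\psi_w/h=-2\psi^2+c_0\psi+c_1,
\]
with real constants $c_0,c_1$. The equation $\sigma_{zw}=-4G$ reads
\[
(1+\psi^2)(\psi_{zw}/h+2\psi)=\psi\,\psi_z\psi_w/h.
\]
Comparing coefficients gives $c_0=0$ and $c_1=-2$. So $|\psi_z|^2<0$, which is absurd.

Choose a base point where $c$, $\sigma_z$, $(P/h)_z$ and $(P^*/h)_z$ are nonzero. These are conditions on the state along $w=w_0$, so they survive Lemma~\ref{alg}. Proposition~\ref{main} gives $\K=0$ and a $1$-field with $\|h\|>1$ and $\|\sigma_z\|>\|h\|^{-1/2}$. But $\sigma_z$ is a logarithmic derivative, so $\|G\|=\|\sigma_{z\vs}\|\le1$. Therefore $\sigma_z=2hG_z/(h^2-G^2)$ has norm at most $\|h\|^{-1}$, a contradiction.
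\end{proof}

\section{Surfaces with $\K\equiv c$ and $\Theta\ne0$}

\begin{proof}[Proof of Theorem B]
The surface gives a solution of type N; note that $m,n\not\equiv0$ by (N). By Lemma~\ref{alg} and Proposition~\ref{main}, either $\K=0$ or $2/\K\in\{1,2,4,5\}$. This is the first assertion.

Let $\K=0$. In the flat coordinates write $\Theta=\theta(z)$ and $\Theta^*=\theta^*(w)$, and put $\eta=1/(2\theta\theta^*)$. We work in the fields of Proposition~\ref{main}, where $O(F)$ denotes an element of norm at most $\|F\|$. Logarithmic derivatives are $O(1)$.

\emph{Step 1: $\|t\|\le\|h\|^{-1/2}$.} Suppose $\|G\|>\|h\|^{1/2}$. By \eqref{b} and symmetry we may assume $\|u_\vs\|\ge\|G\|$. Then $\|u\|\ge\|G\|$, so $\|v^*\|<\|G\|$ by \eqref{c}, and $u_\vs\approx-2G$ by \eqref{a}. Now \eqref{b} gives $u^*_z\approx6G$. The same argument applied to $u^*$ gives $u^*_z\approx-2G$, a contradiction.

It follows that $\|\sigma_z\|,\|\sigma_\vs\|\le\|h\|^{-1/2}$. From \eqref{c} we then get
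\begin{equation}\label{eta}
v/u=\eta(1+O(1/h)),\qquad v^*/u^*\approx\eta,\qquad uu^*\approx2h/\eta .
\end{equation}
It also follows that Lemma~\ref{alg} did not change the solution, since otherwise we could take $g=\partial_z^jt$. Hence $\theta^*(w)=\overline{\theta(\bar w)}$.

\emph{Step 2: $\theta$ is constant.} Suppose not, so that $\|\ell\|=1$. As $\eta_z=-\ell\eta$, both $\eta-1$ and $\eta+2$ have norm $\max(1,\|\eta\|)$. By \eqref{Tint}, \eqref{Tform} and \eqref{eta},
\[
-2\ell w\approx T\approx\tfrac13u^2(\eta-1)(\eta+2).
\]
So $\max(\|u\|,\|v\|)=\|h\|^{1/2}$, and $\max(\|u^*\|,\|v^*\|)\ge\|h\|^{1/2}$. Hence also $T^*\approx\frac13u^{*2}(\eta-1)(\eta+2)$. The starred form of \eqref{cons} is $T^*_z=-2h\,\theta^*_\vs/\theta^*$, so $T^*$ is affine in $z$. Multiplying the formulas for $T$ and $T^*$ gives
\begin{equation}\label{whit}
\frac{(\eta-1)^2(\eta+2)^2}{\eta^2\ell}\approx a_1z+a_0,\qquad a_1=\frac{9w\,\theta^*_\vs}{h\,\theta^*}=O(1),
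\end{equation}
where $a_0$ and $a_1$ are killed by $\partial_z$.

If $\|\eta\|>1$, then \eqref{whit} shows that $\theta^2\ell$ is constant. So $\theta^2$ is a nonconstant affine function of $z$, and $\theta^{*2}$ is one of $w$. Thus $\|\theta^*\|>1$ and $\|\eta\|<1$, a contradiction. If $\|\eta\|<1$, then $\theta^2/\ell$ is constant and $\theta^{-2}$ is affine, which leads to the opposite contradiction.

Hence $\|\eta\|=1$. Let $\theta_0$ be the residue of $1/(2\theta^*)$. In the residue field,
\[
(\theta_0-\theta)^2(\theta_0+2\theta)^2=\theta_0^2\,\theta\theta'(a_1z+a_0).
\]
By the Wronskian criterion, the field $\C_0(z,\theta,\theta',\dots)$ is linearly disjoint over $\C_0$ from the $\partial_z$-constants. If $\theta_0$ were transcendental over $\C_0$, the five functions $1,\theta,\dots,\theta^4$ would therefore lie in the span of $\theta\theta'$ and $z\theta\theta'$. This is impossible.

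So $\theta_0\in\C_0$ and $\theta^*\approx\theta_\infty:=1/(2\theta_0)$. Thus $\|\theta^*_\vs\|<1$, the residue of $a_1$ vanishes, and
\begin{equation}\label{ode}
\theta'=c_2(\theta-\theta_0)^2(2\theta+\theta_0)^2/\theta,\qquad c_2\in\C_0\setminus\{0\}.
\end{equation}
This equation determines $\theta_0$ from the function $\theta$. So $\theta_\infty$ is the same in every field given by Proposition~\ref{main}.

The function $\theta^*$ satisfies the conjugate of \eqref{ode}. Since $\|d\theta^*/dw\|<1$, the number $\theta_\infty$ is one of its two double roots. Let $\theta_1$ be the other, and put
\[
f=\frac{\theta^*-\theta_\infty}{\theta^*-\theta_1},\qquad\text{so that}\qquad\frac{df}{dw}=\text{const}\cdot\frac{(\theta^*-\theta_\infty)^2}{\theta^*}.
\]
The function $f$ is nonzero and algebraic over $\C(x)$, and $df/dw$ is bounded where $f$ is large. So we may adjoin $f$ to $x$ and apply Proposition~\ref{main} with $g=f$. In the new field again $\theta^*\approx\theta_\infty$, so
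\[
\|h\|\,\|f\|^2=\|f_\vs\|\le\|f\|.
\]
This contradicts $\|f\|>\|h\|^{-1/2}$.

\emph{Step 3: $\mu_z\equiv0$.} Now $\eta=1/(2|\theta|^2)$ is a positive constant, and $T=O(1)$. By \eqref{eta}, $v-u=(\eta-1)u+O(u/h)$.

If $\|u\|>1$, then \eqref{Tform} gives $v-u=O(1/u)$. So $\eta=1$ and also $v-u=O(u/h)$. Hence $\|v-u\|\le\|h\|^{-1/2}$.

If $\|u\|\le1$, then $\|v^*\|\ge\|h\|$, while $\|v^*_z\|\le\|h\|^{1/2}$ by \eqref{a}. Differentiating $uv^*=2h+O(1)$ in $z$ gives $\|u_z\|\le\|h\|^{-1/2}$.

In both cases \eqref{b} yields $\|\mu_z\|\le\|h\|^{-1/2}$. If $\mu_z\not\equiv0$, we could choose the base point with $\mu_z\ne0$ and take $g=\mu_z$, a contradiction.

\emph{Step 4: integration.} Return to the real surface, with $h=1$. Since $\mu_{zw}=-3t_z$, the real function $t$ is constant, and $t=0$ by Step 1. So $\mu$ is constant, and $|u|$ is constant by \eqref{c}. Equations \eqref{b} and \eqref{c} become
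\[
\operatorname{Re}u_{\bar z}=0,\qquad 2\mu\bar u=2-|u|^2-(\log\bar u)_{z\bar z},
\]
and the last term is purely imaginary.

If $\mu\ne0$, then $\operatorname{Re}(\mu\bar u)$ is constant, so $u$ is constant. If $\mu=0$, then $|u|^2=2$ and $\arg u$ is harmonic, so $u=\sqrt2\,\bar F/|F|$ with $F$ holomorphic. The first equation says that $\operatorname{Re}F'=0$. So either $u$ is constant or, after a translation, $u=\pm i\sqrt2\,\bar z/|z|$. The sign depends only on the orientation of the normal bundle.

The normal bundle is flat, and $\alpha,\beta=\frac12(\pm u-u_z/u)$. Together with $|a|^2=|b|^2=\frac12$, these determine $s$, and they determine $a$ and $b$ in a parallel frame up to constant phases. For constant $u$, rotate $z$ so that $u=2ic$ with $c>0$; this gives \eqref{H}. In the other case we get \eqref{R}, since a constant phase of $\kappa$ can be absorbed by rotating $z$.
\end{proof}

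\begin{proof}[Proof of Corollary C]
By Theorems A and B, $\K\ge0$. If $\K=0$, the surface \eqref{R} is excluded because its Schwarzian is singular at finite distance.

If $\K>0$, the universal cover is a sphere. So the holomorphic cubic differential $\Theta$ vanishes, and Theorem A applies. Write $D_z\bar\kappa=\alpha\bar\kappa$. For minimal surfaces in $\R^3$ and for complex curves we have $\alpha_{\bar z}=-h$. The global form $(\alpha+\frac12(\log h)_z)\,dz$ would then have exterior derivative $(1+\K)h\,dz\wedge d\bar z$, contrary to Stokes' theorem. Only the Veronese sphere remains.
\end{proof}

\section{Further remarks}\label{last}

The four values left open in Theorem B are those for which Lemma~\ref{poles} does not rule out a pole along $z=w$. Such a pole could account for the blow-up \eqref{blow}. For S-Willmore surfaces we removed this possibility with the function $c$, which vanishes on the polar curve. We have no such function for system (N) in general. We expect that the four surfaces of Ma and Wang, together with \eqref{H} and \eqref{R}, form the complete local list.

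We close with the proof that was postponed.

\begin{proof}[Proof of Lemma~\ref{val}]
For $F\in\mathcal A$ and $j\ge1$, let $\varphi=\log(|F|^2+M^{-2j})$. This function is subharmonic, and $|\varphi|\le C\log M$ on the bidisc of three quarters the radii. Moreover
\[
\nabla^2\varphi+|\nabla\varphi|^2=\frac{4(|F_z|^2+|F_\vs|^2)}{|F|^2+M^{-2j}},
\]
where $\nabla^2$ is the Euclidean Laplacian. Integration against a cutoff function and Caccioppoli's inequality bound the mean of the left side over the half bidisc by $C(\log M)^8$. So outside a set of relative measure $(\log M)^{-2}$,
\[
|F_z|^2+|F_\vs|^2\le C(\log M)^{10}(|F|^2+M^{-2j}).
\]

On the other hand, the mean of $\log|\Psi|$ is at least its value at the centre, and its maximum exceeds that value by at most $C\log M$. Hence $|\Psi|\ge|\Psi(\mathrm{centre})|/e$ on a set of relative measure at least $1/(C\log M)$. We can therefore choose $o$ in this set so that the previous inequality holds for a list of pairs $(F,j)$ which slowly exhausts all of them.

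Then $\|\cdot\|$ is a multiplicative non-archimedean seminorm on $\mathcal A$ with $\|F_z\|,\|F_\vs\|\le\|F\|$. Its kernel is a prime differential ideal, and the inequalities pass to the fraction field. Finally, a fixed nonzero holomorphic function of $z$ has norm at most $1$. One of its derivatives is nonzero at the limit of the $z$-coordinates of the points $o$, so its norm is exactly $1$.
\end{proof}

\end{document}
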